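\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LN}{\mathcal{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Tp}{\mathcal{T}_N^+}
\newcommand{\Dit}{\widetilde{\mathcal{D}}}
\newcommand{\D}{\widetilde{\mathcal{D}}^{\C^*}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[The Barnes zeta integral]{The Barnes zeta integral: a short proof of the transformation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32, 11M35}
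\keywords{Barnes zeta function, Mellin transform, transformation formula}

\begin{abstract}
Espinoza extended the Hankel integral of the twisted Barnes zeta function to a function $\LN_N$ whose parameters may be permuted, reflected and rotated, and determined how $\LN_N$ transforms. We give a short, self-contained proof of this formula on its whole domain, including the construction of $\LN_N$ and the cocycle relations. Everything is read off from one Mellin transform taken along a variable ray, and a single majorant controls the integrand at infinity.

The proof also shows that the correction term is entire in $s$, and it settles two points in the original statement: the meaning of a limit and the value of a constant.
\end{abstract}

\maketitle

\section*{Introduction}

Write $\e(x):=\e^{2\pi ix}$ and fix an integer $N\geq1$. The \textit{twisted Barnes zeta function} with parameter $\delta=(w,a,\theta)\in\C\times\C^N\times\R^N$ is
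\begin{equation}\label{series}
\zeta_N(s,\delta):=\sum_{m\in\Z_{\geq0}^N}\e(m\cdot\theta)(w+m\cdot a)^{-s}\qquad(\re s>N).
\end{equation}
When $w$ and the \textit{periods} $a_\ell$ have positive real part, $\Gamma(s)\zeta_N(s,\delta)$ is the Mellin transform of
\begin{equation*}
F(u,\delta):=\e^{-uw}\prod_{\ell=1}^N\big(1-\e(\theta_\ell)\e^{-ua_\ell}\big)^{-1},
\end{equation*}
and a Hankel contour continues it in $s$. The case $\theta=0$ is due to Barnes \cite{Ba}.

Pushing the contour across the poles of $F$, as Riemann and Hurwitz did for $N=1$, produces functional equations. Komori, Matsumoto and Tsumura \cite[Theorem 2.1]{KMT} carry this out for $\theta=0$ and pairwise non-parallel periods; they trace the argument to Hardy and Littlewood for $N=2$ and to Egami for general $N$. Parallel periods are considered by Yoshimoto \cite{Yo} and, for $N=2$ with an algebraic ratio, by Miyagawa \cite{Mi}. For non-parallel periods, Shibukawa \cite[Theorem 4.11]{Sh} replaces residues by the Lipschitz summation formula. Espinoza \cite[Theorems 5 and 6]{Es} turned the Hankel integral into a function $\LN_N$ on a domain stable under a group $G_N\cong(\{\pm1\}^N\rtimes S_N)\times\C^*$, and proved a transformation formula for it. His result allows every twist and every angle of rotation, and the periods may be parallel or zero.

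Our purpose is to give a simpler proof of Espinoza's theorems. Like his, it uses the residue theorem. Three observations remove most of the remaining work.
\begin{itemize}
\item The function $\LN_N$ is defined by a one-sided limit, but the Mellin transform $I_t$ of $F$ along the ray of angle $t$ is \textit{constant} for small $t<0$, and equal to $\Gamma(s)\LN_N$. So one ray can be fixed for the whole argument. This replaces the auxiliary domains, projections and approximation lemmas of \cite[\S\S3--4]{Es}, as well as the appeal to the continuation of $\zeta_N$ in $(w,a)$ from \cite{FR}.
\item Away from its poles, $|F|$ is at most a constant times a fixed finite sum of functions $\e^{-|\re(uv)|}$ with $v\neq0$. Each of these has bounded integral over all circles centered at $0$. This gives the full range $\re s<1$ at once, in place of the subdivision of arcs, piecewise concavity and polygonal minorant of \cite[Proposition 20]{Es}.
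\item If $w$ is measured from $\frac12\sum a_\ell$, then $G_N$ acts by signed permutations and scalars. The group law and the cocycle property then need no identities between subset sums.
\end{itemize}
The tools are classical. Continuing a Mellin transform by termwise integration near $0$ is the device behind Prym's decomposition of $\Gamma(s)$, and comparing integrals along different rays is standard in Borel--Laplace summation. The hyperbolic form of $F$ occurs, for special parameters, in \cite{KMT}. The preliminary bound \eqref{first.bound} is used in \cite{Es} and, without twist, in \cite{KMT}. We prove all of this below and rely on no result of the papers cited.

Section 1 contains the statements, and two examples explaining where they differ from those printed in \cite{Es}. Section 2 treats the group and Section 3 the integrals $I_t$. The theorems are deduced in Section 4.

\section{Main results}

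\subsection{The Hankel integral and its parameters}

The definitions in this subsection are those of \cite{Es}, where our $\varpi$ is called $\pi$. Put $P_N:=\{1,\dots,N\}$, and $\Tr(x,\Lambda):=\sum_{\ell\in\Lambda}x_\ell$ for $\Lambda\subseteq P_N$. Let $\DD_N$ be the set of $\delta=(w,a,\theta)$ such that $\theta_\ell\notin\Z$ whenever $a_\ell=0$. For $\delta\in\DD_N$ the function $F(\cdot,\delta)$ is meromorphic, with set of poles
\begin{equation}\label{poles}
\Po(\delta)=\{2\pi i(m+\theta_\ell)/a_\ell \mid m\in\Z,\ a_\ell\neq0\}.
\end{equation}
We write its Laurent series at $0$ as $\sum_n c_n(\delta)u^n$, so that $c_n(\delta)=0$ for $n<-N$. Choose for each $\delta$ a radius $\epsilon=\epsilon(\delta)>0$ such that no pole satisfies $0<|u|\leq\epsilon$. When the integral converges, set
\begin{equation*}
\LN_{N,\epsilon}(s,\delta):=\frac{1}{\Gamma(s)(\e(s)-1)}\int_{C(\epsilon)}F(u,\delta)u^{s-1}\,du,
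\end{equation*}
with removable singularities filled in. The path $C(\epsilon)$ runs from $+\infty$ to $\epsilon$ with $\arg u=0$, once counterclockwise around $|u|=\epsilon$, and back to $+\infty$ with $\arg u=2\pi$.

Three kinds of maps act on $\DD_N$. For $\Lambda\subseteq P_N$, the map $T_\Lambda$ replaces $w$ by $w-\Tr(a,\Lambda)$ and changes the signs of $a_\ell$ and $\theta_\ell$ for $\ell\in\Lambda$. For $\sigma\in S_N$, the map $R_\sigma$ replaces $(a_\ell,\theta_\ell)$ by $(a_{\sigma^{-1}(\ell)},\theta_{\sigma^{-1}(\ell)})$. For $\alpha\in\C^*$, we put $M_\alpha\delta:=(\alpha w,\alpha a,\theta)$. Let $G_N$ be the set of all $g=T_\Lambda R_\sigma M_\alpha$. To such a $g$ we attach the angle $\psi_g:=\arg\alpha\in(-\pi,\pi]$ and the factor
\begin{equation*}
J_g(s,\delta):=(-1)^{|\Lambda|}\,\e\big(\Tr(\theta,\sigma^{-1}\Lambda)\big)\,\alpha^{-s},\qquad \alpha^{-s}:=\e^{-s(\log|\alpha|+i\psi_g)}.
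\end{equation*}

Finally, let $\Co:=\{x\in\C^*\mid-\pi/2<\arg x\leq\pi/2\}$ and
\begin{gather*}
\varpi(\delta):=w-\sum_{\ell\,:\,a_\ell\in-\Co}a_\ell,\qquad
\Dit_N:=\{\delta\in\DD_N\mid\varpi(\delta)\in\Co\},\\
\D_N:=\{\delta\in\DD_N\mid M_\alpha\delta\in\Dit_N\text{ for all }\alpha\in\C^*\}.
\end{gather*}
We denote by $\Tp$ the set of $\delta$ for which $w$ and all the $a_\ell$ have positive real part.

\subsection{Statement of the theorems}

The first theorem constructs the function.

\begin{theorem}[{\cite[Theorem 5]{Es}}]\label{thm.L}
For $\delta\in\Dit_N$ and $s\in\C\smallsetminus P_N$, the limit
\begin{equation}\label{def.L}
\LN_N(s,\delta):=\lim_{\omega\to0^-}\LN_{N,\epsilon}(s,M_{\e^{i\omega}}\delta)
\end{equation}
exists and does not depend on the radii $\epsilon$. Moreover:
\begin{enumerate}[$(i)$]
\item $\LN_N(\cdot,\delta)$ is meromorphic on $\C$, and its poles are simple and lie in $P_N$.
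\item For fixed $\theta$ and $\Lambda$, the function $\LN_N$ is holomorphic in $(s,w,a)$ on the set where $s\notin P_N$ and $(w,a,\theta)\in T_\Lambda\Tp$.
\item If $w,a_1,\dots,a_N\in\Co$, then $\LN_N(\cdot,\delta)$ is the continuation of the series \eqref{series}, taken with principal powers.
\end{enumerate}
\end{theorem}

For $\psi\in(-\pi,\pi]$, let $\Po_\psi(\delta)$ consist of the nonzero poles whose principal argument lies in $[0,\psi)$ if $\psi\geq0$, and in $[\psi,0)$ if $\psi<0$. Call a sequence $R_j\to\infty$ \textit{admissible} if the circles $|u|=R_j$ stay at distance at least some fixed $\eta>0$ from $\Po(\delta)$. Such sequences always exist. Indeed, by \eqref{poles} the number of poles with $j\leq|u|\leq j+1$ has a bound $B$ independent of $j$, so we can choose $R_j\in[j,j+1]$ with $\eta=1/(2B+2)$.

The second theorem is the main one.

\begin{theorem}[{cf.\ \cite[Theorem 6]{Es}}]\label{thm.main}
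The set $G_N$ is a group and preserves $\D_N$. Let $\delta\in\D_N$ and $g,h\in G_N$.
\begin{enumerate}[$(i)$]
\item For each $\psi\in(-\pi,\pi]$ there is an entire function $\rho_N^\psi(\cdot,\delta)$ such that, for $\re s<1$,
\begin{equation}\label{rho}
\rho_N^\psi(s,\delta)=\sgn(-\psi)\,2\pi i\lim_{R\to\infty}\sum_{\substack{u_0\in\Po_\psi(\delta)\\|u_0|<R}}\res_{u=u_0}\big(F(u,\delta)u^{s-1}\big).
\end{equation}
Here $u^{s-1}$ is the principal power, and $R$ runs through any admissible sequence. If no quotient of two nonzero periods is real and irrational, then $R$ may run through all positive reals.
\item For all $s\in\C\smallsetminus P_N$,
\begin{equation}\label{transf}
\LN_N(s,g\delta)=J_g(s,\delta)\Big[\LN_N(s,\delta)+\rho_N^{\psi_g}(s,\delta)/\Gamma(s)\Big].
\end{equation}
\item For every $k\in\Z$, the cocycle relation $J_{gh}(k,\delta')=J_g(k,h\delta')J_h(k,\delta')$ holds for all $\delta'\in\DD_N$, and
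\begin{equation}\label{rho.transf}
\rho_N^{\psi_g}(k,h\delta)=J_h(k,\delta)\Big[\rho_N^{\psi_{gh}}(k,\delta)-\rho_N^{\psi_h}(k,\delta)+i(\psi_g+\psi_h-\psi_{gh})\,c_{-k}(\delta)\Big].
\end{equation}
\end{enumerate}
\end{theorem}

This differs from the printed statement in three ways. First, \cite{Es} excludes possible poles of $\rho_N^\psi$ from \eqref{rho.transf}; we show that there are none. Second, the limit \eqref{rho} is stated there with no condition on $R$, although the proof uses circles that stay away from the poles. Whenever the unrestricted limit exists it equals ours, but Example~1 shows that it need not exist. Third, the coefficient of $c_{-k}(\delta)$ is printed as $(\psi_g+\psi_h-\psi_{gh})/2\pi$. This omits a factor $2\pi i$, as Example~2 confirms.

\medskip
\noindent\textbf{Example 1.} Let $\lambda>0$ be irrational, $\delta=\big(\frac{1+\lambda}2,(1,\lambda),0\big)\in\D_2$ and $\psi=\pi$. Then $1/F(u,\delta)=4\sinh(u/2)\sinh(\lambda u/2)$. As $R$ crosses $2\pi m$, for an integer $m\geq1$, the sum in \eqref{rho} jumps by
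\begin{equation*}
\frac{(-1)^m(2\pi im)^{s-1}}{2i\sin(\pi m\lambda)}.
\end{equation*}
By Dirichlet's approximation theorem, $|\sin(\pi m\lambda)|<\pi/m$ for infinitely many $m$. Hence for $0\leq\re s<1$ the jumps do not tend to $0$, and the unrestricted limit does not exist.

\medskip
\noindent\textbf{Example 2.} Let $\delta=(\frac12,1,0)\in\D_1$, $g=h=M_{-1}$ and $k=-1$. Then
\begin{equation*}
F(u,\delta)=-F(u,h\delta)=\frac1{2\sinh(u/2)}=\frac1u-\frac u{24}+\cdots,
\end{equation*}
and \eqref{rho} gives
\begin{equation*}
\rho_1^\pi(-1,h\delta)=-\rho_1^\pi(-1,\delta)=2\pi i\sum_{m\geq1}\frac{(-1)^m}{(2\pi im)^2}=\frac{\pi i}{24}.
\end{equation*}
Also $J_h(-1,\delta)=-1$, $\psi_g=\psi_h=\pi$ and $\psi_{gh}=0$. With an unknown coefficient $X$ in front of $c_1(\delta)$, equation \eqref{rho.transf} reads $\pi i/24=(X-\pi i)/24$. Thus $X=2\pi i$.

\section{The group $G_N$}

We replace the coordinate $w$ by $z:=w-\frac12\sum_\ell a_\ell$. For $x\in\C$, let $\langle x\rangle$ be whichever of $\pm x$ lies in $\Co\cup\{0\}$; thus $\langle-x\rangle=\langle x\rangle$ and $\re\langle x\rangle=|\re x|$. The definitions of $\varpi$ and $F$ become
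\begin{equation}\label{centered}
\varpi(\delta)=z+\frac12\sum_{\ell=1}^N\langle a_\ell\rangle,\qquad
F(u,\delta)=\e^{-uz}\prod_{\ell=1}^N\frac{\e^{-\pi i\theta_\ell}}{2\sinh(ua_\ell/2-\pi i\theta_\ell)}.
\end{equation}

\begin{lemma}\label{lem.group}
The set $G_N$ is a group preserving $\D_N$, and $g=T_\Lambda R_\sigma M_\alpha\mapsto\alpha_g:=\alpha$ is a homomorphism. For $\delta\in\DD_N$, $g,h\in G_N$ and $k\in\Z$,
\begin{equation}\label{covariance}
F(u,g\delta)=J_g(0,\delta)F(\alpha_gu,\delta),\qquad J_{gh}(k,\delta)=J_g(k,h\delta)J_h(k,\delta).
\end{equation}
\end{lemma}

\begin{proof}
Both $T_\Lambda$ and $R_\sigma$ fix $z$. So $G_N$ consists of the maps $(z,a,\theta)\mapsto(\alpha z,\alpha aA,\theta A)$, with $\alpha\in\C^*$ and $A$ a signed permutation matrix. These form a group, on which $\alpha$ is multiplicative. By \eqref{centered}, $\varpi(M_\beta g\delta)=\varpi(M_{\beta\alpha}\delta)$ for all $\beta\in\C^*$, so $g$ preserves $\D_N$.

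Changing the sign of $(a_\ell,\theta_\ell)$ multiplies the $\ell$-th factor in \eqref{centered} by $-\e(\theta_\ell)$. This gives the first identity in \eqref{covariance}. Apply it to $gh$, and to $g$ and $h$ in turn. Since $F(\cdot,\delta)\not\equiv0$, comparing the results gives the second identity for $k=0$. For general $k$, multiply by $\alpha_{gh}^{-k}=\alpha_g^{-k}\alpha_h^{-k}$.
\end{proof}

\section{The integral representation along rays}

Throughout this section $\delta\in\DD_N$.

\subsection{A majorant}

Call $t\in\R$ \textit{regular} for $\delta$ if $F(r\e^{it},\delta)$ has no pole with $r>0$ and decays exponentially as $r\to\infty$. Put
\begin{equation*}
S(\delta):=\{t\in\R\mid M_{\e^{it}}\delta\in\Dit_N\},\qquad V:=\{w-\Tr(a,\Lambda)\mid\Lambda\subseteq P_N\}\smallsetminus\{0\}.
\end{equation*}
Note that $S(\delta)=\R$ when $\delta\in\D_N$.

\begin{lemma}\label{lem.bound}
For each $\eta>0$ there is a constant $K=K(\delta,\eta)$ such that
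\begin{equation}\label{majorant}
|F(u,\delta)|\leq K\sum_{v\in V}\e^{-|\re(uv)|}
\end{equation}
for all $u\neq0$ with $\arg u\in S(\delta)$ and $\operatorname{dist}(u,\Po(\delta))\geq\eta$. In particular, every $t\in S(\delta)$ is regular, with finitely many exceptions modulo $2\pi$.
\end{lemma}

\begin{proof}
The continuous function $|2\sinh x|\,\e^{-|\re x|}$ has period $\pi i$, vanishes only on $\pi i\Z$, and tends uniformly to $1$ as $|\re x|\to\infty$. It therefore has a positive lower bound on any set at positive distance from $\pi i\Z$. This applies to $x=ua_\ell/2-\pi i\theta_\ell$, also when $a_\ell=0$, since then $\theta_\ell\notin\Z$. So \eqref{centered} gives
\begin{equation}\label{first.bound}
|F(u,\delta)|\leq K\exp\Big(-\re(uz)-\frac12\sum_\ell|\re(ua_\ell)|\Big)=K\e^{-\re\varpi(M_u\delta)}.
\end{equation}
By definition, $\varpi(M_u\delta)=uv$ with $v=w-\Tr(a,\Lambda)$ for some $\Lambda$ depending only on $\arg u$. As $\arg u\in S(\delta)$, we have $uv\in\Co$. Hence $v\in V$ and $\re(uv)=|\re(uv)|$, so the right side of \eqref{first.bound} is one of the terms in \eqref{majorant}.

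Now discard the angles $t$ for which $\re(\e^{it}x)=0$ for some $x$ that is a nonzero period or an element of $V$. The poles lie on the lines $\re(ua_\ell)=0$ with $a_\ell\neq0$. So for any remaining $t\in S(\delta)$, the ray of angle $t$ has no pole and eventually stays at distance at least $1$ from $\Po(\delta)$. By \eqref{majorant}, $F$ decays exponentially along it.
\end{proof}

Jordan's inequality $\sin\tau\geq2\tau/\pi$ on $[0,\pi/2]$ shows that, for $v\neq0$ and every $R>0$,
\begin{equation}\label{jordan}
\int_{|u|=R}\e^{-|\re(uv)|}\,|du|=4R\int_0^{\pi/2}\e^{-R|v|\sin\tau}\,d\tau\leq\frac{2\pi}{|v|}.
\end{equation}

\subsection{The integrals $I_t$}

From now on, powers of $u=r\e^{it}$ are computed with $\log u=\log r+it$. For regular $t$ define
\begin{equation}\label{def.I}
I_t(s,\delta):=\Phi(\epsilon\e^{it})+\int_{\epsilon\e^{it}}^{\infty\e^{it}}F(u,\delta)u^{s-1}\,du,\qquad
\Phi(u):=\sum_{n\geq-N}c_n(\delta)\frac{u^{s+n}}{s+n}.
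\end{equation}
The series converges for $0<|u|\leq\epsilon$ and is a primitive of $F(u,\delta)u^{s-1}$, so $I_t$ does not depend on $\epsilon$. The integral is entire in $s$. Hence $I_t$ is meromorphic in $s$, with at most simple poles at the integers $k\leq N$, and
\begin{equation}\label{residue}
\lim_{s\to k}(s-k)I_t(s,\delta)=c_{-k}(\delta)\qquad(k\in\Z).
\end{equation}
If $\re s>N$, then $\Phi(r\e^{it})\to0$ as $r\to0$, and so
\begin{equation}\label{mellin}
I_t(s,\delta)=\int_0^{\infty\e^{it}}F(u,\delta)u^{s-1}\,du.
\end{equation}
By \eqref{covariance}, an angle $t$ is regular for $g\delta$ exactly when $t+\psi_g$ is regular for $\delta$. Changing variables in \eqref{mellin} and continuing in $s$, we obtain, for $g\in G_N$ and $n\in\Z$,
\begin{equation}\label{rules}
I_t(s,g\delta)=J_g(s,\delta)I_{t+\psi_g}(s,\delta),\qquad I_{t+2\pi n}(s,\delta)=\e(ns)I_t(s,\delta).
\end{equation}

\subsection{Changing the ray}

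Let $t<t'$ be regular. Let $C(t,t')$ be the path that comes in from $\infty\e^{it}$ to $\epsilon\e^{it}$, follows $|u|=\epsilon$ from angle $t$ to angle $t'$, and goes out to $\infty\e^{it'}$. Since $\Phi$ is a primitive,
\begin{equation}\label{difference}
I_{t'}(s,\delta)-I_t(s,\delta)=\int_{C(t,t')}F(u,\delta)u^{s-1}\,du,
\end{equation}
and this is an entire function of $s$. The Hankel contour is $C(0,2\pi)$, and $I_{2\pi}-I_0=(\e(s)-1)I_0$. Therefore
\begin{equation}\label{hankel}
\LN_{N,\epsilon}(s,\delta)=I_0(s,\delta)/\Gamma(s)\qquad\text{if $0$ is regular for $\delta$.}
\end{equation}

\begin{proposition}\label{prop.jump}
Let $t<t'\leq t+\pi$, with $t,t'$ regular and $[t,t']\subseteq S(\delta)$. For $\re s<1$ and every admissible sequence $(R_j)$,
\begin{equation*}
I_{t'}(s,\delta)-I_t(s,\delta)=-2\pi i\lim_{j\to\infty}\sum_{\substack{t<\arg u_0<t'\\0<|u_0|<R_j}}\res_{u=u_0}\big(F(u,\delta)u^{s-1}\big).
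\end{equation*}
\end{proposition}

\begin{proof}
Cut $C(t,t')$ off at $|u|=R_j$, and close it with the arc of that circle from angle $t'$ back to angle $t$. The closed path runs clockwise around exactly the poles in the sum. On the added arc $|u^{s-1}|=O(R_j^{\re s-1})$, while $\int|F|\,|du|\leq K\sum_{v\in V}2\pi/|v|$ by \eqref{majorant} and \eqref{jordan}. So the integral over this arc tends to $0$. The claim follows from the residue theorem and \eqref{difference}.
\end{proof}

\section{The function $\LN_N$}

The phrase ``for small $\omega<0$'' will mean ``for all $\omega$ in some interval $(\omega_0,0)$ independent of $s$''.

\subsection{On Theorem \ref{thm.L}}

\begin{proof}[Proof of Theorem \ref{thm.L}]
Let $\delta\in\Dit_N$. Any given $x\in\Co$ satisfies $\re(\e^{i\omega}x)>0$ for small $\omega<0$. Applying this to the nonzero $\langle a_\ell\rangle$ and to $\varpi(\delta)$, we get from \eqref{centered} that
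\begin{equation*}
\varpi(M_{\e^{i\omega}}\delta)=\e^{i\omega}\varpi(\delta)\in\Co\qquad\text{for small }\omega<0.
\end{equation*}
So $S(\delta)$ contains an interval $(\omega_0,0)$ with $\omega_0>-\pi$. By Lemma~\ref{lem.bound} we may shorten it so that all its angles are regular. The corresponding sector then contains no pole. By Proposition~\ref{prop.jump} and continuation in $s$, the function $I_\omega(\cdot,\delta)$ is the same for all $\omega\in(\omega_0,0)$. For these $\omega$, equations \eqref{hankel} and \eqref{rules} give
\begin{equation*}
\LN_{N,\epsilon}(s,M_{\e^{i\omega}}\delta)=\e^{-i\omega s}I_\omega(s,\delta)/\Gamma(s).
\end{equation*}
Hence the limit \eqref{def.L} exists, does not depend on $\epsilon$, and satisfies
\begin{equation}\label{L=I}
\LN_N(s,\delta)=I_\omega(s,\delta)/\Gamma(s)\qquad\text{for small }\omega<0.
\end{equation}

(i) The zeros of $1/\Gamma(s)$ cancel the poles of $I_\omega$ at the integers $k\leq0$.

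(ii) Fix $\theta$. For real $u\to+\infty$, the function $F(u,\delta)$ decays exponentially, locally uniformly in $(w,a)$, and it has no pole with $u>0$: this is clear on $\Tp$, and follows on $T_\Lambda\Tp$ from \eqref{covariance}. By \eqref{poles}, we can choose $\epsilon$ locally constant in $(w,a)$, with no pole in $0<|u|\leq2\epsilon$. By Cauchy's formula the $c_n$ are then holomorphic in $(w,a)$ and locally uniformly $O((2\epsilon)^{-n})$. So \eqref{def.I} shows that $\LN_{N,\epsilon}=I_0/\Gamma$ is holomorphic on the open set in question. Being continuous there, it equals its limit \eqref{def.L}.

(iii) Here $\varpi(\delta)=w\in\Co$. For small $\omega<0$, the numbers $\e^{i\omega}w$ and $\e^{i\omega}a_\ell$ have positive real part. On the ray of angle $\omega$ we therefore have $F(u,\delta)=\sum_m\e(m\cdot\theta)\e^{-u(w+m\cdot a)}$. Let $\re s>N$. Since $\sum_m\big(\re(\e^{i\omega}(w+m\cdot a))\big)^{-\re s}$ converges, we may integrate term by term in \eqref{mellin}. This gives $I_\omega(s,\delta)=\Gamma(s)\zeta_N(s,\delta)$.
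\end{proof}

\subsection{On Theorem \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Lemma~\ref{lem.group} gives the assertions about $G_N$ and the cocycle relation for $J$. Since $S(\delta)=\R$, all but finitely many angles modulo $2\pi$ are regular, by Lemma~\ref{lem.bound}.

(i) For small $\omega<0$, all angles in $[\omega,0)$ and in $[\psi+\omega,\psi)$ are regular. The poles between the rays of angles $\omega$ and $\psi+\omega$ are then exactly those of $\Po_\psi(\delta)$, and they carry their principal arguments. Put
\begin{equation}\label{rho=I}
\rho_N^\psi(s,\delta):=I_{\omega+\psi}(s,\delta)-I_\omega(s,\delta)\qquad\text{for small }\omega<0.
\end{equation}
This function is entire by \eqref{difference}. By Proposition~\ref{prop.jump} it satisfies \eqref{rho} along every admissible sequence; in particular it does not depend on $\omega$.

Suppose that no quotient of nonzero periods is real and irrational. Then progressions in \eqref{poles} that lie on a common line have commensurable steps, so distinct poles are at least some $2\eta>0$ apart. By \eqref{majorant}, $F$ is uniformly bounded on the circles of radius $\eta$ about the poles, so the residue at $u_0$ is $O(|u_0|^{\re s-1})$. Take an admissible sequence with $R_j\in[j,j+1]$. For $R\in[j,j+1]$, the sums up to $R$ and up to $R_j$ differ by at most $B$ such residues. Hence the unrestricted limit exists.

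(ii) For small $\omega<0$, equations \eqref{L=I}, \eqref{rules} and \eqref{rho=I} give
\begin{align*}
\Gamma(s)\LN_N(s,g\delta)=I_\omega(s,g\delta)&=J_g(s,\delta)I_{\omega+\psi_g}(s,\delta)\\
&=J_g(s,\delta)\big[\Gamma(s)\LN_N(s,\delta)+\rho_N^{\psi_g}(s,\delta)\big]
\end{align*}
as meromorphic functions of $s$. Dividing by $\Gamma(s)$ yields \eqref{transf}.

(iii) As $\alpha_{gh}=\alpha_g\alpha_h$, we have $\psi_g+\psi_h=\psi_{gh}+2\pi n$ with $n\in\Z$. Apply \eqref{rho=I} at $h\delta$, and then both rules in \eqref{rules}. For small $\omega<0$ we find
\begin{align*}
\rho_N^{\psi_g}(s,h\delta)&=J_h(s,\delta)\big[I_{\omega+\psi_g+\psi_h}(s,\delta)-I_{\omega+\psi_h}(s,\delta)\big]\\
&=J_h(s,\delta)\big[\rho_N^{\psi_{gh}}(s,\delta)-\rho_N^{\psi_h}(s,\delta)+(\e(ns)-1)I_{\omega+\psi_{gh}}(s,\delta)\big].
\end{align*}
As $s\to k$, the last term in the bracket tends to $2\pi in\,c_{-k}(\delta)$ by \eqref{residue}. This proves \eqref{rho.transf}.
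\end{proof}

\section*{Summary of domains}

The proofs use only the parameter domains that occur in the statements. The function $F$ and the group $G_N$ are defined on $\DD_N$. On $\Dit_N\supseteq\Tp$ all small negative angles are regular, which gives $\LN_N$ through \eqref{L=I}. On $\D_N\subseteq\Dit_N$ all but finitely many directions are regular, which gives $\rho_N^\psi$ through \eqref{rho=I}.

\end{document}
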